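# Analytic mobility edges and a rigorous high-frequency phase diagram of the kicked incommensurate optical Raman lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobility edge (ME) may separate critical states from extended or localized ones. Numerical work on the periodically kicked quasiperiodic Raman lattice found such MEs at intermediate kicking periods $T$, and three pure phases at short periods. We determine the short-period phase diagram rigorously, for the untruncated Floquet operator. It has five phases. The pure critical phase survives, with singular continuous spectrum of measure zero. Each of its two boundaries splits, for arbitrarily small $T$, into a window of kick strengths of width proportional to $T^3$ that contains sharp MEs. The MEs and the localization length are determined by convergent series in $T^2$, whose first corrections we find in closed form. The results also hold for pulses of finite width.

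## I. Introduction

Quasiperiodic chains can host extended, localized and critical states. The optical Raman lattice with an incommensurate Zeeman potential has one phase of each kind, as does the equivalent $p$-wave chain [1]. Zhou et al. [2] attributed the absence of MEs in this model to chiral symmetry, using the renormalization scheme of Gonçalves et al. [3]. Exact MEs bordering critical states are known in other static models, which have unbounded potentials or zeros of the hopping [4].

Periodic kicking gives experimental access to such physics [5]. A critical–localized ME was seen numerically in the kicked $p$-wave chain [6]. Wang [7] then mapped the kicked Raman lattice by finite-size scaling. That study found three pure phases for $T\lesssim0.4$, explained them by truncating the effective Hamiltonian, and reported MEs at longer periods. Recent analytic Floquet MEs in a related model also rest on an effective high-frequency Hamiltonian [8]. Truncation cannot settle the spectral type, however. The omitted terms have infinite range, and weak perturbations can destroy the pure critical phase [9].

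Here we prove the high-frequency phase diagram of the model of Ref. [7]. We confirm its pure critical phase, show that its MEs have no threshold in $T$, and locate them analytically.

The proof makes rigorous, for this model, the comparison of dominant harmonics used in Refs. [2,3]. It builds on Avila's global theory and its dual interpretation [10,11], and on a determinant formula of Deninger [12]. Other reductions of long-range operators to finite-dimensional cocycles appear in Ref. [13]. The localization argument adapts Jitomirskaya's interpolation method [14] and the zero counting of Han and Schlag [15]. The use of dual Bloch waves follows Ref. [16]. Criticality comes from a glide symmetry and a parallelogram identity for asymptotic velocities, and needs no zero of the hopping.

## II. Model and phase diagram

Let $\alpha$ be irrational, $\omega=2\pi\alpha$ and $q=e^{i\omega}$. On $\ell^2(\mathbb Z;\mathbb C^2)$ define
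$$(v\psi)_n=\psi_{n+1},\qquad (u\psi)_n=e^{i(\phi+n\omega)}\psi_n,\qquad vu=quv .$$
The model evolves for a time $T$ under $-J_0(v+v^{-1})\sigma_z+iJ_{so}(v-v^{-1})\sigma_y$ and is then kicked by $\exp[-iM_z\cos(\phi+n\omega)\sigma_z]$. We take $0<J_{so}<J_0$ and set
$$t_\pm=J_0\pm J_{so},\qquad m=\frac{M_z}{2T}.$$
After the gauge change $\psi_n\to(-1)^n\psi_n$, a Hadamard spin rotation and conjugation by half a kick, the Floquet operator becomes
$$U=e^{-iTB/2}e^{-iTA}e^{-iTB/2}=e^{-iTH},\tag{1}$$
$$A=\begin{pmatrix}0&a\\a^*&0\end{pmatrix},\quad a=t_+v+t_-v^{-1},\qquad B=b\sigma_x,\quad b=m(u+u^{-1}).$$
Here $H=H_\phi$ is defined by the principal logarithm. Its spectrum $\Sigma$, the set of quasienergies, does not depend on $\phi$. The static Hamiltonian is $H_s=A+B$. We also need the energy $E_*>0$ given by
$$E_*^2=t_+^2+t_-^2-2t_+t_-\cos\omega=4J_0^2\sin^2\pi\alpha+4J_{so}^2\cos^2\pi\alpha .$$

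We call $\alpha$ Diophantine if $|\sin n\omega|\ge c|n|^{-\kappa}$ for all $n\ne0$ and some $c,\kappa>0$. The golden mean is an example. We call $\phi$ Diophantine if $|\sin(2\phi+n\omega)|\ge c(1+|n|)^{-\kappa}$ for all $n$. Almost every $\phi$ has this property.

**Theorem.** Let $I\subset(0,\infty)$ be a compact interval with $t_\pm$ in its interior. There is $T_0>0$, depending only on $J_0$, $J_{so}$ and $I$, such that the following holds for $0<T<T_0$, $m\in I$ and every irrational $\alpha$.

There are even real-analytic functions $\gamma_e(E)$ and $\gamma_l(E)$ on an interval containing $\Sigma$. They decrease strictly with $|E|$, satisfy $\gamma_e+\gamma_l<0$, and have convergent expansions
$$\gamma_e=\ln\frac{t_-}{m}+\frac{T^2}{12}\Big[E_*^2-2m^2\Big(1-\frac{t_+}{t_-}\cos\omega\Big)-\frac{4J_0J_{so}}{E_*^2}E^2\Big]+O(T^4),\tag{2}$$
$$\gamma_l=\ln\frac{m}{t_+}+\frac{T^2}{12}\Big[2m^2\Big(1-\frac{t_-}{t_+}\cos\omega\Big)-E_*^2-\frac{4J_0J_{so}}{E_*^2}E^2\Big]+O(T^4).\tag{3}$$

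**(a) Critical region.** The set $\Sigma_c=\Sigma\cap\{\gamma_e\le0,\ \gamma_l\le0\}$ has Lebesgue measure zero. For every $\phi$, there is no eigenvalue with $\gamma_l(E)<0$. Hence the spectrum in $\Sigma_c$ is purely singular continuous, except possibly at the two zeros of $\gamma_l$.

**(b) Localized region.** If $\alpha$ and $\phi$ are Diophantine, the spectrum in $\Sigma_l=\Sigma\cap\{\gamma_l>0\}$ is pure point. Its eigenfunctions satisfy
$$\limsup_{|n|\to\infty}|n|^{-1}\ln\|\psi_n\|=-\gamma_l(E).$$

**(c) Extended region.** If $\alpha$ is Diophantine, the spectrum in $\Sigma_e=\Sigma\cap\{\gamma_e>0\}$ is purely absolutely continuous for almost every $\phi$.

The mechanism is as follows. Replace $(v,u)$ by $(e^xv,e^yu)$, and let $R(x,y;z)$ be the logarithm of the determinant per site of $H-z$. This function is convex and piecewise affine in $(x,y)$, with integer slopes. The kick preserves two reflections and a glide symmetry, which force
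$$R=\max\{\Phi(z),\ c_e(z)+2|x|,\ c_l(z)+2|y|,\ c_c(z)+|x|+|y|\},\tag{4}$$
where $\Phi(z)=R(0,0;z)$. The largest of $c_e,c_l,c_c$ decides the spectral type, and
$$\gamma_e=c_e-c_c,\qquad \gamma_l=c_l-c_c .$$
Each $c_\nu$ can be computed at large $x$ or $y$, where perturbation theory converges without small denominators. Appendices A and B prove Eqs. (2)–(4). Appendices C–E prove (a)–(c).

## III. Splitting of the phase boundaries and absence of reentrant localization

**Corollary.** For $T<T_0$ there are thresholds $m_1<m_2<m_3<m_4$ in $I$ with the following phases, understood in the sense of the Theorem.

| Range | Small $\lvert E\rvert$ | Large $\lvert E\rvert$ |
|---|---|---|
| $m<m_1$ | extended | extended |
| $m_1<m<m_2$ | extended | critical |
| $m_2<m<m_3$ | critical | critical |
| $m_3<m<m_4$ | localized | critical |
| $m>m_4$ | localized | localized |

In each mixed phase both regions carry spectral weight. They are separated by one pair of MEs $\pm E$, given by
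$$M_z=2T(J_0\pm J_{so})\Big[1\mp\frac{J_0J_{so}T^2}{3}\Big(1-\frac{E^2}{E_*^2}\Big)+O(T^4)\Big].\tag{5}$$
The upper signs give the localized–critical ME and the lower signs the extended–critical ME.

*Proof.* Let $e_-$ and $e_+$ be the minimum and maximum of $|E|$ on $\Sigma$. For $H_s$ we claim that
$$e_-\le2J_{so}<E_*<2J_0\le e_+ .\tag{6}$$
The last inequality holds because $A$ is the $\phi$-average of $H_s$ and $\|A\|=2J_0$. For the first, $H_s$ differs from $[b+J_0(v+v^{-1})]\sigma_x$ by an operator of norm $2J_{so}$. The bracket is the Aubry–André operator. Its spectrum contains $0$, because its integrated density of states there is $1/2$ by symmetry, which is not a gap label in $\mathbb Z+\alpha\mathbb Z$.

Since $H=H_s+O(T^2)$, we have $e_-<e_+$ for small $T$. Both are uniformly Lipschitz in $m$. The expansions (2) and (3) can be differentiated, by analyticity. After reducing $T_0$, it follows that $\gamma_e(e_\pm(m))$ decreases strictly with $m$ and $\gamma_l(e_\pm(m))$ increases strictly.

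Let $m_1,\dots,m_4$ be the zeros of $\gamma_e(e_+)$, $\gamma_e(e_-)$, $\gamma_l(e_-)$ and $\gamma_l(e_+)$. Monotonicity in $|E|$ gives the table. In a mixed phase each region contains a nonempty relatively open part of $\Sigma$, so it carries weight.

At a ME, $m=t_\pm+O(T^2)$. At these values the bracket in Eq. (2) or (3) reduces to $4J_0J_{so}(1-E^2/E_*^2)+O(T^2)$, which gives Eq. (5). ∎

In terms of $M_z$, the two mixed phases have widths
$$\tfrac23J_0J_{so}\,t_\pm T^3\,\frac{e_+^2-e_-^2}{E_*^2}+O(T^5),$$
where $e_+$ and $e_-$ are the static values at the boundary in question. Such narrow windows are easily missed on a parameter grid. Each phase occurs once as $M_z$ grows, and extended and localized states never coexist.

By Eq. (6), for fixed $\alpha$ and small $T$ both static boundaries $m=t_\pm$ lie strictly inside the mixed phases. On both of them the MEs tend to $\pm E_*$ as $T\to0$. This gives a mechanism for the fragility of the phase boundary observed in Ref. [7].

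For the parameters of Ref. [7], namely $J_0=1$, $J_{so}=1/2$ and golden $\alpha$, one has $E_*\approx1.90$. As a consistency check outside the proved range, take $T=0.8$ in the truncated Eq. (2). It predicts only extended states at $M_z=0.7$, an extended center with critical tails at $M_z=0.8$, and no extended states at $M_z=0.9$. All three predictions agree with the numerical results reported there.

## IV. Experimental realization and detection

### A. Pulses of finite width

Replace each kick by a square pulse of the same area and duration $\vartheta T$, with $0\le\vartheta<1$ fixed. The propagator from the middle of one pulse to the middle of the next is Eq. (1) with
$$A'=(1-\vartheta)A,\qquad B'=B+\vartheta A=\vartheta H_s+(1-\vartheta)B .$$
The static limit and all the symmetries used below are unchanged. Modulo commutators with $H_s$, which do not contribute in Appendix B,
$$[B',[B',A']]\equiv(1-\vartheta)^2[B,[B,A]].$$
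The Theorem and Corollary therefore hold with every $T^2$ coefficient multiplied by $(1-\vartheta)^2$, and with $T_0$ depending also on $\vartheta$.

### B. Survival probability

Start a particle on one site and take the long-time average of its probability of remaining within distance $r$. By the RAGE theorem, the limit $r\to\infty$ is the pure point weight of the initial state. For Diophantine $\alpha$, its average over $\phi$ and spin is therefore the fraction of states in $\Sigma_l$. This fraction is $0$ below $m_3$, strictly between $0$ and $1$ on $(m_3,m_4)$, and $1$ above $m_4$.

## V. Summary

At high frequency the kicked Raman lattice has a pure critical phase flanked by two phases with sharp MEs. These MEs exist at arbitrarily short periods although the kick preserves chiral symmetry, and Eq. (5) locates them.

We have not estimated $T_0$ numerically. We characterize critical states by their spectral type and do not compute fractal dimensions. The threefold coexistence and the reentrant transition reported in Ref. [7] at $T\gtrsim1$ lie outside our analysis.

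## Appendix A: The determinant with two complex phases

### 1. Notation and symmetries

Consider series $X=\sum X_{jl}v^ju^l$ with $2\times2$ matrix coefficients. The norms
$$\|X\|_{\rho_1,\rho_2}=\sum\|X_{jl}\|e^{\rho_1|j|+\rho_2|l|}$$
are submultiplicative for every $\alpha$. In any such norm, $H$ is analytic in $T$ for small $T$. It is even in $T$ because $U(-T)=U(T)^{-1}$. We write $\|X\|$ for the operator norm.

For $\xi=(x,y)$, let $X^\xi$ be the result of substituting $(e^xv,e^yu)$ for $(v,u)$. The trace per site, $\tau(X)=\operatorname{tr}X_{00}$, is unchanged by this substitution. The Fuglede–Kadison determinant $\operatorname{Det}X=\exp\tau(\ln|X|)$ is multiplicative. Define
$$R(\xi;z)=\ln\operatorname{Det}(H^\xi-z).$$
Then $\Phi(z)=\int\ln|z-E|\,d\mathcal N(E)$, where $\mathcal N$ is the density of states measure.

The dual chain $\hat H_k$ is obtained by letting $u$ act as the shift and $v$ as multiplication by $e^{i(k-n\omega)}$. Norms and spectra are the same in all these representations, because the irrational rotation algebra is simple.

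Three operations fix $A$ and $B$, and hence fix $U$ and $H$:

- the glide $(v,u)\to(-v,-u)$, combined with conjugation by $\sigma_z$;
- the parity $(v,u)\to(v^{-1},u^{-1})$, combined with conjugation by $\sigma_x$;
- transposition, which reverses products and sends $(v,u)\to(v^{-1},u)$.

Thus $(-1)^n\sigma_z$ conjugates $H_\phi$ to $H_{\phi+\pi}$, and $\psi_n\mapsto\sigma_x\psi_{-n}$ conjugates it to $H_{-\phi}$. The same holds for $\hat H_k$. The function $R$ is even in $x$ and in $y$. It is also invariant under $z\to\bar z$ and $z\to-z$, since $H^*=H$ and $\sigma_zH\sigma_z=-H$.

### 2. Three convergent expansions

Let $|z|\le Z=2J_0+2\max I+2$ and $\Gamma=1+\max_{m\in I,\pm}|\ln(m/t_\pm)|$. Define
$$D_e=\begin{pmatrix}0&t_+v\\t_-v&0\end{pmatrix},\qquad D_l=mu\,\sigma_x,\qquad D_c=\begin{pmatrix}0&t_+v\\mu&0\end{pmatrix}.$$
For a large constant $s$, we use these operators at the following points:

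- $D_e$ at $x=s$, $|y|\le\Gamma$;
- $D_l$ at $y=s$, $|x|\le\Gamma$;
- $D_c$ at $x=s$, $me^y=\sqrt{t_+t_-}\,e^s$.

In the first two cases $[D_\nu^{-1}(H_s-z)-1]^\xi$ has norm $O(e^{-s})$. In the third it equals a diagonal matrix of norm $\sqrt{t_-/t_+}<1$, up to $O(e^{-s})$. Fix $s$ so that all these norms are below $1$, and put $\rho=s+\Gamma+1$.

For small $T$ the bounds persist for $H$. The logarithmic series then converges at these points, and we define
$$c_\nu(z)=\ln\operatorname{Det}D_\nu+\operatorname{Re}\tau\ln[D_\nu^{-1}(H-z)]^\xi .\tag{7}$$
No term of the series depends on $\xi$. Near the three sets of points, $R$ therefore equals $c_e+2x$, $c_l+2y$ and $c_c+x+y$, respectively. Each $c_\nu$ is the real part of a function analytic in $(z,m,T^2)$, with bounds uniform in $\alpha$. It is invariant under $z\to\bar z$ and $z\to-z$.

### 3. Exact reduction to nearest neighbors

**Lemma 1.** For small $T$ there is $Y_z=1+Q_z$, with $Q_z$ containing only positive powers of $v$, such that
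$$\mathcal J=Y_{\bar z}^*(H-z)Y_z=P_1(u)v+P_0(u)+P_{-1}(u)v^{-1}.$$
Moreover $\mathcal J$ is glide invariant, and $Q_z$ and $\mathcal J-(H_s-z)$ are $O(T^2)$ in $\|\cdot\|_{\rho,\rho}$.

*Proof.* Let $\Pi$ keep the powers $v^j$ with $j\ge2$. The condition $\Pi[(H-z)Y_z]=0$ reads
$$Q=-D_e^{-1}\Pi[(H-z-D_e)(1+Q)].$$
In $\|\cdot\|_{\rho',\rho}$ the linear part of this map has norm at most
$$t_-^{-1}e^{-\rho'}\big(t_++2me^\rho+Z+\|H-H_s\|_{\rho',\rho}\big).$$
Choose $\rho'>\rho$ large and then $T$ small. The map is then a contraction, and its inhomogeneous term is $O(T^2)$. Its fixed point is glide invariant by uniqueness.

The operator $(H-z)Y_z$ has $v$-degree at most $1$, and hence so has $\mathcal J$. The adjoint of the same statement at $\bar z$ shows that $\mathcal J$ has no power below $v^{-1}$. ∎

The same proof, with $D_l$ in place of $D_e$, gives the dual lemma in which $u$ and $v$ are exchanged.

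### 4. Proof of Eq. (4)

**Lemma 2.** Equation (4) holds for $|x|,|y|<\rho$. Wherever $R$ is locally affine in $\xi$, the operator $H^\xi-z$ is invertible.

We use two published results. Let $\mathsf M(u)$ be an invertible analytic $d\times d$ cocycle over an irrational rotation. Let $\lambda_1(y)\ge\dots\ge\lambda_d(y)$ be its Lyapunov exponents on $|u|=e^y$. The sums $\Lambda_p=\lambda_1+\dots+\lambda_p$ are convex in $y$.

1. On $|u|=e^y$, $\ln\operatorname{Det}(e^xv-\mathsf M)=\sum_i\max\{x,\lambda_i(y)\}$ (Ref. [12], Theorem 9).
2. If $\lambda_p(y)>\lambda_{p+1}(y)$ and $\Lambda_p$ is affine near $y$, there is a continuous dominated splitting of index $p$, and the slope of $\Lambda_p$ is an integer (Ref. [11], Theorem 1.2 and Sec. 1.2).

*Proof.* The coefficients $P_{\pm1}$ are close to invertible constants. The transfer matrix of $\mathcal J$ is
$$\mathsf M=\begin{pmatrix}-P_1^{-1}P_0&-P_1^{-1}P_{-1}\\1&0\end{pmatrix}.$$
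The Schur complement of the lower right block of $v-\mathsf M$ is $P_1^{-1}\mathcal J$. The factors $Y$ have determinant $1$ at every $\xi$, because $\tau\ln Y=0$. Result 1 gives
$$R=c_e-2x+\sum_{i=1}^4\max\{x,\lambda_i(y)\}=c_e+\max_{0\le p\le4}\{\Lambda_p(y)+(2-p)x\}.\tag{8}$$
The constant here is $\ln\operatorname{Det}P_1$. It is independent of $y$, and comparison at $x=s$ identifies it with $c_e$.

Thus $R$ is convex, and $\partial_xR\in\{0,\pm1,\pm2\}$ wherever it exists. The dual version of Eq. (8) gives the same for $\partial_yR$. So $R$ is a maximum of finitely many affine functions.

Consider an open set on which $R$ is affine with gradient $(j,l)$. There exactly $p=2-j$ exponents exceed $x$, none equals $x$, and $\Lambda_p$ has slope $l$. Result 2 gives a continuous invariant splitting; none is needed for $p=0$ or $4$. By unique ergodicity, $e^{-x}\mathsf M$ expands one bundle and contracts the other uniformly. Hence $e^xv-\mathsf M$ and $H^\xi-z$ are invertible.

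If $j=\pm2$ then $l=0$, because $\Lambda_0$ and $\Lambda_4$ are constant. For the other cases we use the glide symmetry, which says
$$\mathsf M(-u)=-S\,\mathsf M(u)S,\qquad S=\operatorname{diag}(1,-1,-1,1).$$
With $C(u)=\operatorname{diag}(1,u,u,1)$, the matrix $u\,C(qu)^{-1}\mathsf M(u)C(u)$ is therefore even in $u$. Regard it as a cocycle in $u^2$. Its sum of top exponents is $\Lambda_p+py$, and by result 2 this has integer slope with respect to $2y$. Hence $j+l$ is even.

The possible gradients are thus $(0,0)$, $(\pm2,0)$, $(0,\pm2)$ and $(\pm1,\pm1)$. All the nonzero ones occur, with the intercepts (7). The minimum of the even convex function $R$ is $\Phi$. This proves Eq. (4). ∎

If $E\in\Sigma$, then $R$ cannot be constant near $\xi=0$. Therefore
$$\Phi(E)=\max\{c_e(E),c_l(E),c_c(E)\}\qquad(E\in\Sigma).\tag{9}$$

## Appendix B: Details of the expansion in the period

At $T=0$ the trace in Eq. (7) vanishes. For $\nu=e$ or $l$, the logarithmic series contains only negative powers of $v$ or of $u$, respectively. For $\nu=c$, all terms have total degree at most zero in $(u,v)$, and those of degree zero are nonzero powers of $u^{-1}v$. So $c_e$, $c_l$ and $c_c$ start from $\ln(t_+t_-)$, $\ln m^2$ and $\ln(mt_+)$.

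The symmetric Baker–Campbell–Hausdorff formula gives
$$H=H_s-\frac{T^2}{24}W-\frac{T^2}{12}[H_s,[A,B]]+O(T^4),\qquad W=[B,[B,A]].$$
The commutator with $H_s$ has zero trace against the resolvent. The $T^2$ term of $c_\nu(E)$ is therefore $-T^2S_\nu/24$, where
$$S_\nu=\tau[W(H_s-E)^{-1}]$$
and the inverse is expanded about $D_\nu$.

The upper right entries of $H_s$ and $W$ are
$$d=b+a,\qquad w=b^2a+ab^2-2ba^*b .$$
The lower left entries $d'$ and $w'$ follow by exchanging $t_+$ and $t_-$. The operator $W$ has total degree at most $3$, and $H_s^{-1}$ has total degree at most $-1$. Both are off-diagonal. Hence
$$S_\nu=\tau(WH_s^{-1})+E^2\tau(WH_s^{-3}).$$

Let $\tau_0$ denote the constant term of a scalar series, so that $\tau(WH_s^{-1})=\tau_0(wd^{-1})+\tau_0(w'd'^{-1})$. If $d^{-1}$ is expanded about $t_+v$, only its leading term contributes:
$$\tau_0(wd^{-1})=2\tau_0(b^2)-\frac{2t_-}{t_+}\tau_0(bvbv^{-1})=4m^2\Big(1-\frac{t_-}{t_+}\cos\omega\Big).$$
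If it is expanded about $mu$, only the term $-m^{-2}u^{-1}au^{-1}$ contributes:
$$\tau_0(wd^{-1})=2\tau_0(a^*a)-2\tau_0(uau^{-1}a)=2E_*^2 .$$
For $\nu=e$ both $d$ and $d'$ are expanded about their $v$ term, and for $\nu=l$ both about $mu$. For $\nu=c$, $d$ is expanded about $t_+v$ and $d'$ about $mu$.

The $E^2$ term vanishes for $\nu=e$ and $l$, because $W$ has degree $1$ in $v$ and degree $2$ in $u$. For $\nu=c$ only the parts of highest total degree matter. That of $w$ is $2m^2(t_+\cos\omega-t_-)\,uvu$. Put $\zeta=qu^{-1}v$ and use $u^{-1}\zeta u=q\zeta$ to obtain
$$\begin{aligned}&\tau_0\big[uvu\,(mu+t_\pm v)^{-1}(mu+t_\mp v)^{-1}(mu+t_\pm v)^{-1}\big]\\&\quad=\oint\frac{d\zeta}{2\pi i}\,\frac1{(m+t_\pm\zeta/q)(m+t_\mp\zeta)(m+t_\pm q\zeta)}=\mp\frac{t_\mp}{m^2E_*^2}.\end{aligned}$$
The contour is $|\zeta|=m/\sqrt{t_+t_-}$, and the pole $-m/t_\mp$ is alone on its side of it. Adding the contributions of $w$ and $w'$ gives $\tau(WH_s^{-3})=-2(t_+^2-t_-^2)/E_*^2$. Altogether,
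$$S_e=8m^2-4m^2\Big(\frac{t_-}{t_+}+\frac{t_+}{t_-}\Big)\cos\omega,\qquad S_l=4E_*^2,$$
$$S_c=4m^2\Big(1-\frac{t_-}{t_+}\cos\omega\Big)+2E_*^2-\frac{8J_0J_{so}}{E_*^2}E^2 .$$
These are Eqs. (2) and (3).

In particular $\gamma_e+\gamma_l=\ln(t_-/t_+)+O(T^2)<0$, and $|\gamma_e|,|\gamma_l|<\Gamma$. The derivative of either function with respect to $E^2$ is $-T^2J_0J_{so}/(3E_*^2)+O(T^4)$. This is negative for small $T$ uniformly in $\alpha$, since $E_*<2J_0$.

## Appendix C: The critical region

### 1. Absence of eigenvalues

**Lemma 3.** Suppose $\hat H_k\psi=E\psi$ with $\|\psi\|=1$. Then $\gamma_e(E)\ge0$. If also $2k\notin\omega\mathbb Z+\pi\mathbb Z$, then:

- the eigenvalue is simple;
- the current $\mathsf j=\langle\psi,\partial_k\hat H_k\psi\rangle$ is nonzero;
- $\limsup|n|^{-1}\ln\|\psi_n\|\ge-\gamma_e(E)$.

The same holds with $(\hat H_k,k,\gamma_e)$ replaced by $(H_\phi,\phi,\gamma_l)$.

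*Proof.* The vector $\chi=\hat Y_E^{-1}\psi$ solves $\hat{\mathcal J}_k\chi=0$. Put
$$f(\phi)=\sum_n\chi_ne^{-in\phi},\qquad F(\phi)=\big(f(\phi),\,e^{-ik}f(\phi-\omega)\big).$$
Then $F\in L^2$ is a Bloch wave with multiplier $e^{ik}$:
$$\mathsf M(e^{i\phi})F(\phi)=e^{ik}F(\phi+\omega).$$
It is nonzero almost everywhere by ergodicity. By Poincaré recurrence in both time directions, it lies in the Oseledets space $\mathcal Z(\phi)$ of exponent zero.

Since $\mathcal J$ is self-adjoint, $\mathsf M$ preserves the current form
$$\Omega(F,F')=i\big[\langle F_2,P_1F_1'\rangle-\langle P_1F_1,F_2'\rangle\big],$$
with $P_1$ evaluated at $\phi-\omega$. This form has signature $(2,2)$. It pairs the Oseledets space of exponent $\lambda$ only with that of $-\lambda$. Its restriction to $\mathcal Z$ is therefore nondegenerate, of signature $(1,1)$ or $(2,2)$.

The function $\Omega(F,F)$ is rotation invariant and hence constant. Integrating over $\phi$ shows that it equals $\langle\chi,\partial_k\hat{\mathcal J}_k\chi\rangle=\mathsf j$.

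Bloch waves whose multipliers have ratios outside $q^{\mathbb Z}$ are $\Omega$-orthogonal and pointwise independent. Indeed, a nonzero pairing, or a coefficient in a minimal linear relation, would be a measurable eigenfunction of the rotation with an eigenvalue outside $q^{\mathbb Z}$. For equal multipliers, such coefficients are constant.

The glide symmetry gives a second eigenvector at $k+\pi$ with the same current. The two Bloch waves have Gram matrix $\operatorname{diag}(\mathsf j,\mathsf j)$, which cannot have signature $(1,1)$. Thus $\dim\mathcal Z=4$. Equation (8) gives $\Phi(E)=c_e(E)$, and Eq. (4) then gives $\gamma_e(E)\ge0$.

If $2k\notin\omega\mathbb Z+\pi\mathbb Z$, parity supplies two more independent waves, at $-k$ and $\pi-k$. The four waves form a basis with Gram matrix $\operatorname{diag}(\mathsf j,\mathsf j,-\mathsf j,-\mathsf j)$, so $\mathsf j\ne0$. A second eigenvector at $k$ would give a fifth independent wave, which is impossible.

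Finally, suppose $\psi$ decays at a rate greater than some $y\in(0,\rho)$. The four waves then continue holomorphically to $|u|=e^y$ and remain independent almost everywhere on that circle. All $\lambda_i(y)$ vanish, so $c_e=R(0,y;E)\ge c_c+y$, that is, $y\le\gamma_e$.

The dual statement follows from the dual of Lemma 1. ∎

In particular, $H_\phi$ has no eigenvalue with $\gamma_l<0$, for any $\phi$.

### 2. Zero measure

The set $S=\Sigma\cap\{\gamma_e<0,\gamma_l<0\}$ differs from $\Sigma_c$ by finitely many points. Suppose that it has positive measure.

The function $g=\Phi-c_c$ is nonnegative by Eq. (4) and vanishes on $S$ by Eq. (9). Let $n(E)$ be the density of the absolutely continuous part of $\mathcal N$. For almost every $E\in S$,
$$t^{-1}g(E+t\zeta)\to\pi n(E)\,|\operatorname{Im}\zeta|\qquad(t\downarrow0),\tag{10}$$
locally uniformly in nonreal $\zeta$. To see this, note that $g(E+i\eta)\to0$ as $\eta\to0$, and that the Stieltjes transform of $\mathcal N$ has a nontangential limit almost everywhere. The smooth function $c_c$ is even in $\operatorname{Im}z$ and so adds no term in $|\operatorname{Im}\zeta|$. A term linear in $\operatorname{Re}\zeta$ is excluded by $g\ge0$.

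On $L^2(\tau)$ let $\mathsf X_\xi$ multiply the coefficient of $v^ju^l$ by $jx+ly$, so that $H^\xi=e^{\mathsf X_\xi}H$. The map $\delta_\xi=i\mathsf X_\xi$ is a derivation. Define the asymptotic velocity $V_\xi$ as the orthogonal projection of $\delta_\xi H$ onto the elements commuting with $H$.

By the mean ergodic theorem, $V_\xi$ is the time average of $\delta_\xi H$. It is therefore bounded and self-adjoint, and it is linear in $\xi$. For analytic $f$, the projection of $\delta_\xi f(H)$ is $f'(H)V_\xi$.

Define the measure $\nu_\xi(\Delta)=\tau[1_\Delta(H)V_\xi^2]$, and let $h_\xi$ be the density of its absolutely continuous part. We claim that, for each fixed $\xi\neq0$ and almost every $E\in S$, we have $n(E)>0$ and
$$h_\xi(E)=\frac{|\xi|_1^2}{\pi^2n(E)},\qquad|\xi|_1=|x|+|y|.\tag{11}$$
Linearity of $V_\xi$ implies
$$h_{(1,1)}+h_{(1,-1)}=2h_{(1,0)}+2h_{(0,1)}.$$
With Eq. (11) this reads $8=4$, a contradiction. It remains to prove the claim.

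*Lower bound.* The Brown measure of $X$ is $\mu_X=(2\pi)^{-1}\nabla_z^2\ln\operatorname{Det}(X-z)$. It is invariant under similarity and is pushed forward by polynomials. It also satisfies $\int z^2d\mu_X=\tau(X^2)$ and $\int|z|^2d\mu_X\le\tau(X^*X)$ [17]. Subtracting these two relations gives
$$\int(\operatorname{Im}z)^2d\mu_X\le\tau[(\operatorname{Im}X)^2].$$

Apply this to $X=e^{tK}f(H^{t\xi})e^{-tK}$, with $f$ a real polynomial and $K$ bounded and self-adjoint. Here
$$\operatorname{Im}X=-t\big(\delta_\xi f(H)+i[K,f(H)]\big)+O(t^2).$$
The bracket is the derivative of $f$ at $H$ in the direction $\delta_\xi H+i[K,H]$. By choice of $K$, this direction can be made arbitrarily close to $V_\xi$ in $L^2(\tau)$. Hence
$$\limsup_{t\downarrow0}t^{-2}\int(\operatorname{Im}f)^2d\mu_{H^{t\xi}}\le\int f'^2\,d\nu_\xi .\tag{12}$$

For small $t$, the function $F_t(z)=R(t\xi;z)-\Phi(z)$ vanishes for $|z|\ge Z$, because $H^{t\xi}$ and $H$ have the same moments. For $|z|\le Z$, Eq. (4) gives $F_t\ge(t|\xi|_1-g)_+$. Since $\operatorname{Im}f=0$ on $\Sigma$, integration by parts yields
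$$\int(\operatorname{Im}f)^2d\mu_{H^{t\xi}}=\frac1\pi\int|f'(z)|^2F_t(z)\,d^2z .$$
Substitute $z=E+it\eta$. Fatou's lemma and Eqs. (10) and (12) give
$$\frac1\pi\int_S dE\,f'(E)^2\int d\eta\,\big(|\xi|_1-\pi n(E)|\eta|\big)_+\le\int f'^2\,d\nu_\xi .$$
The inner integral equals $|\xi|_1^2/(\pi n)$, so $n>0$ almost everywhere on $S$. Squares of polynomials are dense among nonnegative continuous functions. This proves the inequality "$\ge$" in Eq. (11).

*Upper bound.* Let $f$ be real and injective on $\mathbb R$, and holomorphic on a strip containing the spectra of $H^{r\xi}$ for $|r|\le1$. We first show that
$$\|f'(H)V_\xi\|\le\max_{\operatorname{spec}H^\xi}|\operatorname{Im}f| .\tag{13}$$
Let $\mathcal U_r=e^{irf(H)}$ act on $L^2(\tau)$ by left multiplication. Then
$$\frac1r\,\mathcal U_r^*\mathsf X_\xi\,\mathcal U_r=\frac1r\mathsf X_\xi+\frac1r\int_0^r\mathcal U_{r'}^*\,\delta_\xi f(H)\,\mathcal U_{r'}\,dr' .$$
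As $r\to\pm\infty$, this converges to $f'(H)V_\xi$ on finite series, and hence in the strong resolvent sense.

Take any $\beta<\max\operatorname{spec}f'(H)V_\xi$. Since $\tau$ is faithful, the vector $\mathcal U_r$ has weight bounded below on $\{\mathsf X_\xi>\beta r\}$ for large $r>0$. It follows that
$$\|e^{irf(H^\xi)}\|_{L^2(\tau)}=\|e^{\mathsf X_\xi}\mathcal U_r\|_{L^2(\tau)}\ge ce^{\beta r}.$$
The spectral radius formula bounds $\beta$ by the right side of Eq. (13). The limit $r\to-\infty$ treats the bottom of the spectrum, and Eq. (13) follows.

The spectrum of $H^{t\xi}$ lies in a strip $|\operatorname{Im}z|\le C|t|$. Fix $E\in S$ satisfying Eq. (10), with $n(E)>0$. Apply Eq. (13) at $t\xi$ to
$$f(z)=\arctan\frac{z-E}{Lt},\qquad L>C .$$
At $z=E+t\zeta$ we have $|\operatorname{Im}f|\le\operatorname{artanh}(|\operatorname{Im}\zeta|/L)$, and $\operatorname{Im}f\to0$ uniformly in the strip as $|\operatorname{Re}\zeta|\to\infty$.

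For bounded $\zeta$ and small $t$, Lemma 2 shows that $z$ is outside the spectrum of $H^{t\xi}$ whenever $g(z)>t|\xi|_1$. By Eq. (10), the right side of Eq. (13) is therefore at most $\operatorname{artanh}[|\xi|_1/(\pi nL)]+o(1)$.

On $\Delta_t=[E-t,E+t]$ we have $tf'\ge L/(1+L^2)$. Hence
$$\frac{\nu_\xi(\Delta_t)}{\mathcal N(\Delta_t)}\le\Big[\frac{1+L^2}{L}\operatorname{artanh}\frac{|\xi|_1}{\pi nL}\Big]^2+o(1).$$
Letting $t\to0$ and then $L\to\infty$ proves "$\le$" in Eq. (11). Part (a) follows. ∎

## Appendix D: The localized region

Fix $E\in\Sigma_l$ and $0<\gamma'<\gamma_l(E)$. By Eq. (9) and $\gamma_e<-\gamma_l$, the term $c_l+2|y|$ strictly dominates in Eq. (4) for $|x|\le\gamma'$ and $0<|y|<\rho$. By Lemma 2,
$$H_\phi^{(x,y)}-E=e^{-xn}(H_{\phi-iy}-E)e^{xn}$$
is invertible there.

Restrict $H_\phi-E$ to the box $[-\ell,\ell]$, which has $N=2\ell+1$ sites. Let $f_N(\phi)$ be the determinant of this restriction and $G_N(\phi)$ its inverse.

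**Step 1: bound on the minors.** Cutting the chain at one point is a compact perturbation. The two half-line restrictions of $H^{(\pm\gamma',y)}_\phi-E$ are therefore Fredholm, and they are analytic in $\phi-iy$. They are invertible at $y=s$, where the on-site term $D_l$ dominates.

By the analytic Fredholm theorem, they are invertible outside a discrete set. Choose an arbitrarily small $\epsilon>0$ such that the line $y=\epsilon$ avoids this set.

On that line the restrictions to long boxes are uniformly invertible. To see this, split a vector with a partition of unity that varies on the scale $N$, and apply the half-line bound at each end. The commutator errors are $O(1/N)$. Using both signs of $x$, and parity, we get
$$\|G_N(i,j)\|\le Ce^{-\gamma'|i-j|}\qquad(|\operatorname{Im}\phi|=\epsilon).$$

On the same lines, $|f_N|\le\exp N[c_l+2\epsilon+o(1)]$. This follows from $\ln|\det X|\le\frac12\operatorname{Tr}\ln(X^*X+\delta)$ by unique ergodicity, letting $N\to\infty$ and then $\delta\to0$. The product $f_NG_N$ is holomorphic and periodic in $\phi$. The maximum principle gives, for real $\phi$,
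$$\|f_NG_N(i,j)\|\le e^{N[c_l+2\epsilon+o(1)]-\gamma'|i-j|}.\tag{14}$$

**Step 2: structure of the determinant.** By parity and glide symmetry, $f_N$ is even and $\pi$-periodic. It is thus a holomorphic function of $\zeta=w+w^{-1}$, where $w=e^{2i\phi}$.

On $|w|=e^{2s}$, expansion about $D_l$ gives $f_N=w^Ne^{h_N(w)}$. By unique ergodicity, $h_N/N$ converges uniformly to a constant with real part $c_l$. The argument principle shows that $f_N$ has $N$ zeros inside the corresponding ellipse in the $\zeta$ plane. So
$$f_N=p_N(\zeta)e^{k_N(\zeta)},$$
with $p_N$ monic of degree $N$ and $k_N$ holomorphic.

On this circle, $\ln(w^{-N}p_N)$ contains only negative powers of $w$. Hence $k_N$ and $h_N$ have the same coefficients of nonnegative powers. These determine $k_N$, which is symmetric under $w\to w^{-1}$. Cauchy's estimates give $\operatorname{Re}k_N=Nc_l+o(N)$ on $|w|=1$. With Eq. (14), for large $N$,
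$$\|G_N(\phi;i,j)\|\le\frac{e^{3\epsilon N-\gamma'|i-j|}}{|p_N(2\cos2\phi)|}.\tag{15}$$

**Step 3: interpolation.** Let $\alpha$ and $\phi$ be Diophantine, and let $\psi\neq0$ be a polynomially bounded solution of $H_\phi\psi=E\psi$. After a translation, $\psi_0\ne0$.

For a distant site $i$, take $\ell=2\lfloor|i|/4\rfloor$. There are exactly $N+1$ integers $n$ within distance $\ell/2$ of $0$ or of $i$. For these, put $\zeta_n=2\cos2(\phi+n\omega)$. Lagrange interpolation gives
$$1=\sum_n\frac{p_N(\zeta_n)}{\prod_{n'\ne n}(\zeta_n-\zeta_{n'})},$$
$$|\zeta_n-\zeta_{n'}|=|2\sin(2\phi+(n+n')\omega)|\,|2\sin((n-n')\omega)| .$$

Every sine here is at least $N^{-C}$. The function $\ln|2\sin\theta|$, cut off below at $-C\ln N$, has nonnegative mean and variation $O(\ln N)$. By Koksma's inequality and the Diophantine discrepancy bound, its sum over at most $N$ consecutive orbit points is at least $-o(N)$. Each denominator is therefore at least $e^{-o(N)}$ in modulus.

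Consequently $|p_N(\zeta_n)|\ge e^{-\epsilon N}$ for some $n$. Express $\psi$ inside the box centered at this $n$ through its values outside. The matrix elements of $H$ decay at the rate $\rho>\gamma'$. If $n$ were near $0$, Eq. (15) would make $\psi_0$ exponentially small in $N$, which is false for large $N$. So $n$ is near $i$. Every site $j$ outside the box has $|j-i|\ge N/4$, and we obtain
$$\|\psi_i\|\le\sum_{|j-i|\ge N/4}e^{-(\gamma'-17\epsilon)|j-i|}\|\psi_j\| .\tag{16}$$

**Step 4: decay.** Take $0<\gamma''<\gamma'-17\epsilon$. For any site $n$, the function $i\mapsto\|\psi_i\|e^{-\gamma''|i-n|}$ attains its maximum. By Eq. (16), the maximizing site lies in a bounded set independent of $n$. Thus $\|\psi_n\|\le Ce^{-\gamma''|n|}$, and $\gamma''$ can be taken arbitrarily close to $\gamma_l(E)$.

Spectrally almost every energy has a polynomially bounded solution, by the Shnol–Berezanskii theorem. The spectrum in $\Sigma_l$ is therefore pure point. Lemma 3 excludes faster decay, and part (b) follows. ∎

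## Appendix E: The extended region

Appendix D applies to the dual chain, with $D_e$ in place of $D_l$. For almost every $k$, the operator $\hat H_k$ therefore has a complete set of eigenvectors $\psi^{(j)}_k$ in $\Sigma_e$, with eigenvalues $E_j(k)$. They can be chosen measurably [18]. By Lemma 3 they are simple and carry nonzero current.

We first show that, for any Lebesgue null Borel set $\Delta\subset\Sigma_e$, almost no $k$ has an eigenvalue in $\Delta$. Otherwise, Lusin's theorem gives a compact set of positive measure on which an eigenpair $(E(k),\psi_k)$ with $E(k)\in\Delta$ is continuous. On that set,
$$[E(k')-E(k)]\,\langle\psi_{k'},\psi_k\rangle=\langle\psi_{k'},(\hat H_{k'}-\hat H_k)\psi_k\rangle .$$
Since the current is nonzero, $E(k)$ is bi-Lipschitz on this set near a density point. Its image then has positive measure, a contradiction.

Now let $f$ be continuous with compact support in $\{\gamma_e>0\}$, and put $\mu_\phi(f)=\operatorname{tr}f(H_\phi)(0,0)$. Evaluating $\tau[u^lf(H)]$ in both representations gives
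$$\int\frac{d\phi}{2\pi}\,e^{il\phi}\mu_\phi(f)=\int\frac{dk}{2\pi}\sum_jf(E_j)\,\langle\psi^{(j)}_k(0),\psi^{(j)}_k(l)\rangle .$$
Insert $1=\sum_n\|\psi_k^{(j)}(-n)\|^2$ and translate the $n$th term by $n$ sites, which only shifts $k$. All sums converge absolutely by the Cauchy–Schwarz inequality. The right side becomes
$$\int\frac{dk}{2\pi}\sum_jf(E_j)\,\|\psi_k^{(j)}(0)\|^2\sum_n\langle\psi_k^{(j)}(n),\psi_k^{(j)}(n+l)\rangle .$$
Uniqueness of Fourier coefficients gives, for almost every $\phi$,
$$\mu_\phi(f)=\int\frac{dk}{2\pi}\sum_jf(E_j(k))\,\|\psi_k^{(j)}(0)\|^2\,\Big\|\sum_n\psi_k^{(j)}(n)e^{-in\phi}\Big\|^2 .$$
Using a countable dense family of $f$, this is an identity of measures on $\{\gamma_e>0\}$. By the preceding paragraph, its right side gives no weight to null sets. The spectral measures at the other sites are $\mu_{\phi+n\omega}$, so part (c) follows. ∎

## References

[1] Y. Wang, L. Zhang, S. Niu, D. Yu and X.-J. Liu, Phys. Rev. Lett. **125**, 073204 (2020); J. Wang, X.-J. Liu, G. Xianlong and H. Hu, Phys. Rev. B **93**, 104504 (2016).

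[2] X.-C. Zhou, B.-C. Yao, Y. Wang, Y. Wang, Y. Wei, Q. Zhou and X.-J. Liu, arXiv:2503.24380.

[3] M. Gonçalves, B. Amorim, E. V. Castro and P. Ribeiro, arXiv:2206.13549.

[4] T. Liu, X. Xia, S. Longhi and L. Sanchez-Palencia, SciPost Phys. **12**, 027 (2022); X.-C. Zhou, Y. Wang, T.-F. J. Poon, Q. Zhou and X.-J. Liu, arXiv:2212.14285.

[5] T. Shimasaki et al., arXiv:2203.09442.

[6] T. Čadež, R. Mondaini and P. D. Sacramento, arXiv:1808.10238.

[7] Y. Wang, *Mobility edges and critical regions in periodically kicked incommensurate optical Raman lattice*, arXiv:2211.01552.

[8] J. Das, V. Tiwari, M. Kumar and A. Sharma, arXiv:2604.21992.

[9] X. Wei, Z. Xie, T. Liu, G. Xianlong and Y. Zhang, arXiv:2607.17104.

[10] A. Avila, Acta Math. **215**, 1 (2015); L. Ge, S. Jitomirskaya, J. You and Q. Zhou, *Multiplicative Jensen's formula and quantitative global theory of one-frequency Schrödinger operators* (2023).

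[11] A. Avila, S. Jitomirskaya and C. Sadel, *Complex one-frequency cocycles*, J. Eur. Math. Soc. **16**, 1915 (2014), arXiv:1306.1605.

[12] C. Deninger, *Determinants on von Neumann algebras, Mahler measures and Ljapunov exponents*, J. Reine Angew. Math. **651**, 165 (2011), arXiv:0712.0667.

[13] L. Ge and S. Jitomirskaya, arXiv:2407.08866; X. Li, Z. Wang, J. You and Q. Zhou, arXiv:2606.29154.

[14] S. Jitomirskaya, Ann. of Math. **150**, 1159 (1999).

[15] R. Han and W. Schlag, arXiv:2212.05988 and arXiv:2309.03423.

[16] F. Delyon, J. Phys. A **20**, L21 (1987); A. Avila, S. Jitomirskaya and C. A. Marx, Invent. Math. **210**, 283 (2017); Z. Wang, D. Xu and Q. Zhou, arXiv:2506.23098.

[17] L. G. Brown, *Lidskii's theorem in the type II case*, in Geometric Methods in Operator Algebras, Pitman Res. Notes Math. **123**, 1 (1986).

[18] A. Y. Gordon and A. S. Kechris, *Measurable enumeration of eigenelements*, Appl. Anal. **71**, 41 (1999).
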